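\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\fC{\mathfrak C}
\def\fD{\mathfrak D}
\def\fI{\mathfrak I}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bd{\mathbf d}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\Mat{\mathrm{Mat}}
\def\Gr{\mathrm{Gr}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title[Commuting $3\times3$ matrices]{Commuting $3\times 3$ matrices over arbitrary sets and over the integers}
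\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (primary); 11B30, 15A27, 52C10 (secondary)}
\keywords{Commuting matrices, incidence geometry, Grassmannians}

\begin{document}

\begin{abstract}
For a finite set $\cA\subset\C$, let $\fC_3(\cA)$ count the commuting pairs of $3\times3$ matrices with entries in $\cA$. We prove that
\[ |\cA|^{10}\leq \fC_3(\cA)\ll |\cA|^{10}\log\big(2|\cA+\cA|/|\cA|\big), \]
which extends a theorem of Chapman--Mudgal from intervals of integers to all finite sets. The bound $O(|\cA|^{10})$ is false in general. We also show that the pairs which are linearly independent modulo scalar matrices are always fewer by a power of $|\cA|$. When $\cA=[-N,N]\cap\Z$, their number is asymptotic to $\kappa N^8$ for some $\kappa>0$. This improves the bound $O(N^{39/4})$ of Luo--Song--Zeng.
\end{abstract}
\maketitle

\section{Introduction}

The problem of counting pairs of commuting matrices goes back to Feit--Fine \cite{FF1960}, who solved it over finite fields. In characteristic zero, one fixes a finite, non-empty set $\cA\subset\C$, writes $\Mat_d(\cA)$ for the set of $d\times d$ matrices with entries in $\cA$, and studies
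\[ \fC_d(\cA)=|\{(A,B)\in\Mat_d(\cA)^2: AB=BA\}|. \]
When $\cA=[-N,N]\cap\Z$, we denote this quantity by $\fC_d(N)$. Scalar matrices commute with everything, and the commuting variety is irreducible of dimension $d^2+d$ (see \cite{MT1955}). Hence
\[ |\cA|^{d^2+1}\leq\fC_d(\cA)\ll_d|\cA|^{d^2+d}. \]

Browning--Sawin--Wang \cite{BSW2024} showed that $\fC_d(N)\ll_d N^{d^2+2-2/(d+1)}$, and predicted that the true exponent is $d^2+1$. Chapman--Mudgal \cite{CM2025} confirmed this for $d=3$ by proving that
\begin{equation}\label{eq:CM1}
N^{10}\ll\fC_3(N)\ll N^{10}.
\end{equation}
For $\cA\subset\R$ with doubling ${\rm K}=|\cA+\cA|/|\cA|$, they also obtained
\begin{equation}\label{eq:CM2}
\fC_3(\cA)\ll {\rm K}^6|\cA|^{10}(\log(2|\cA|))^3 .
\end{equation}
The case of $2\times2$ matrices over arbitrary real sets had been treated earlier by Mudgal \cite{Mu2024}. Recently, Luo--Song--Zeng \cite{LSZ2026} established an asymptotic formula for $\fC_d(N)$ for every $d$. When $d=3$, it reads
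\begin{equation}\label{eq:LSZ}
\fC_3(N)=\frac{3\zeta(7)}{\zeta(8)}(2N+1)^{10}+O(N^{39/4}).
\end{equation}

Call a commuting pair $(A,B)$ \emph{dependent} if $I,A,B$ are linearly dependent, and \emph{independent} otherwise. We split $\fC_3=\fD_3+\fI_3$ accordingly. The main term in \eqref{eq:LSZ} comes from the dependent pairs, and the error term from the estimate $\fI_3(N)\ll N^{39/4}$.

In this paper, we strengthen \eqref{eq:CM1} in two directions. The estimates above all rely on the additive structure of the set of entries. Our first result shows that the exponent $10$, and the paucity of independent pairs, hold for every finite set.

\begin{theorem}\label{thm:sets}
Let $\cA\subset\C$ be finite and non-empty, and let ${\rm K}=|\cA+\cA|/|\cA|$. For every $\eps>0$, we have
\begin{equation}\label{eq:paucity}
\fI_3(\cA)\ll_\eps|\cA|^{10-1/16+\eps}.
\end{equation}
Moreover,
\begin{equation}\label{eq:main}
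|\cA|^{10}\leq\fC_3(\cA)\ll|\cA|^{10}\log(2{\rm K}).
\end{equation}
\end{theorem}

The estimate \eqref{eq:main} contains \eqref{eq:CM1}, and it replaces the factor ${\rm K}^6(\log(2|\cA|))^3$ in \eqref{eq:CM2} by $\log(2{\rm K})$. As ${\rm K}\leq|\cA|$, it gives $\fC_3(\cA)\ll|\cA|^{10}\log(2|\cA|)$ for all $\cA$. Together with the identity \eqref{eq:dep} below, \eqref{eq:paucity} also provides an asymptotic formula for $\fC_3(\cA)$.

One might now expect that $\fC_3(\cA)\ll|\cA|^{10}$ always holds. This fails, even for sets of integers.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is a set $\cA$ of $n$ positive integers such that $\fC_3(\cA)\gg n^{10}\log\log n$.
\end{theorem}

We next return to the interval $[-N,N]\cap\Z$, where we count the independent pairs asymptotically. Let $\phi$ be Euler's function, and let $\psi(x)=x-\lfloor x\rfloor-1/2$.

\begin{theorem}\label{thm:integers}
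There is a constant $\kappa>0$ such that, as $N\to\infty$,
\begin{equation}\label{eq:indep}
\fI_3(N)=(\kappa+o(1))N^8.
\end{equation}
Furthermore, writing $X=2N+1$ for a positive integer $N$, we have
\begin{equation}\label{eq:twoterm}
\fC_3(N)=\frac{3\zeta(7)}{\zeta(8)}X^{10}-36X^9\sum_{m\geq1}\frac{\phi(m)}{m^7}\,\psi\Big(\frac{X}{2m}\Big)+O(X^8).
\end{equation}
\end{theorem}

Since $\fD_3(N)$ is given exactly by the elementary sum \eqref{eq:exact}, this determines $\fC_3(N)$ up to $o(N^8)$.

The arguments of \cite{BSW2024,LSZ2026} use exponential sums over finite fields, and those of \cite{CM2025} use divisor correlations. Neither tool is available for a general set, and we prove Theorem \ref{thm:sets} by incidence geometry. To a typical commuting pair we attach a symmetric $2\times2$ matrix $G$, which imposes the same linear conditions on $A$ and on $B$. The Szemer\'edi--Trotter theorem limits how often these conditions can have many solutions. For fixed $G$, what remains is a point--plane incidence problem. For Theorem \ref{thm:integers}, we identify independent pairs with Pl\"ucker vectors of $3$-dimensional subspaces of $\Q^6$.

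\subsection*{Organisation} In \S\ref{sec2}, we collect incidence estimates, which we use in \S\ref{sec3} to prove \eqref{eq:paucity}. Dependent pairs are counted in \S\ref{sec4}, where we finish the proofs of Theorems \ref{thm:sets} and \ref{thm:lower}. We complete the proof of Theorem \ref{thm:integers} in \S\ref{sec5}, and record what remains unresolved in \S\ref{sec6}.

\subsection*{Notation} We use the symbols $\ll$, $\asymp$ and $O$ in the usual way. Throughout, $n=|\cA|\geq2$, and $Y\lesssim Y'$ means that $Y\ll Y'(\log 2n)^{O(1)}$. A \emph{dyadic} number is one of $1,2,4,\dots$, and $x\sim t$ means that $t\leq x<2t$. We write $[A,B]=AB-BA$, and $\bx\wedge\by=x_1y_2-x_2y_1$ for $\bx,\by\in\C^2$. Dot products are bilinear. We often use the fact that a $j$-dimensional affine subspace of $\C^m$ contains at most $n^j$ points of $\cA^m$.

\section{Incidence estimates}\label{sec2}

We require two external results. The first is the complex Szemer\'edi--Trotter theorem of T\'oth \cite{To2015} and Zahl \cite{Za2015}. It states that finite sets $P$ of points and $\cL$ of lines in $\PP^2(\C)$ determine
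\begin{equation}\label{eq:ST}
O\big(|P|^{2/3}|\cL|^{2/3}+|P|+|\cL|\big)
\end{equation}
incidences. In particular, for $k\geq2$, only $O(|P|^2/k^3+|P|/k)$ lines contain at least $k$ points of $P$. The second is Rudnev's point--plane theorem, in its restricted form \cite[Theorem~$3^*$]{Ru2018}.

\begin{lemma}[Rudnev]\label{lem:rudnev}
Let $P$, $\Pi$ and $\cL$ be finite sets of points, planes and lines in $\PP^3(\C)$, with $|P|\geq|\Pi|$. Suppose that each line not in $\cL$ lies in at most $k$ planes of $\Pi$. Then there are $O(|P|(|\Pi|^{1/2}+k))$ incident pairs $(q,H)\in P\times\Pi$ for which no $\ell\in\cL$ satisfies $q\in\ell\subset H$.
\end{lemma}

Our next lemma is proved by the nearest neighbour argument of Solymosi--Tardos \cite{ST2007}.

\begin{lemma}\label{lem:rich}
Let $\cA_1,\dots,\cA_m\subset\C$ have at most $M$ elements each, and let $k\geq2$. Then $O_m(M^{2m}/k^{m+1})$ lines contain at least $k$ points of $\cA_1\times\dots\times\cA_m$.
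\end{lemma}

\begin{proof}
Parametrise such a line affinely as $(f_1(t),\dots,f_m(t))$, and let $T\subset\C$ be the set of parameters of its grid points. For $t\in T$, let $t^*$ be a nearest other point of $T$, and let $D_t$ be the closed disc with centre $t$ and radius $|t-t^*|$. If $x\in D_t\cap D_{t'}$ with $x,t,t'$ distinct, then $t$ and $t'$ subtend an angle of at least $60^\circ$ at $x$. Hence no point lies in more than $7$ of the discs.

Each non-constant $f_i$ is a similarity, and satisfies $\sum_t|\cA_i\cap f_i(D_t)|\leq7M$. Thus, for at least $k/2$ values of $t$, the point $f_i(t^*)$ is among the $14mM/k$ elements of $\cA_i$ closest to $f_i(t)$ for every $i$. The grid has $O_m(M^m(M/k)^m)$ pairs of distinct points related in this way, and each pair lies on one line.
\end{proof}

For non-zero $\bx\in\C^2$, we define the energy
\[ E(\bx)=|\{(\by,\by')\in\cA^2\times\cA^2:\bx\cdot\by=\bx\cdot\by'\}|\leq n^3. \]
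It depends only on the direction of $\bx$, and $E(x_1,x_2)=E(x_1,-x_2)$. The following estimates are standard.

\begin{lemma}\label{lem:energy}
If $D$ is a set of $O(n^2)$ directions, then $\sum_{\bx\in D}E(\bx)\ll n^3|D|^{1/2}$. Consequently,
\begin{equation}\label{eq:energy}
\sum_{\bx\in\cA^2\setminus\{0\}}E(\bx)\ll n^{9/2},
\end{equation}
and the equation $\ba\cdot\bv=\bb\cdot\bu$ has $O(n^{13/2})$ solutions $\ba,\bb,\bu,\bv\in\cA^2$ with $\ba,\bb\neq0$.
\end{lemma}

\begin{proof}
The first sum equals $\sum_\ell|\ell\cap\cA^2|^2$, taken over $|D|$ families of parallel lines. Lines with fewer than $k$ points contribute at most $kn^2|D|$. The others contribute $O(n^4/k)$, by Lemma \ref{lem:rich}. We take $k=\max\{2,n|D|^{-1/2}\}$.

Each direction occurs at most $n$ times in \eqref{eq:energy}. That sum is therefore at most $n$ times the sum of the $n$ largest energies of distinct directions, which gives \eqref{eq:energy}. Finally, by the Cauchy--Schwarz inequality, each $(\ba,\bb)$ admits at most $(E(\ba)E(\bb))^{1/2}\leq E(\ba)+E(\bb)$ choices of $(\bu,\bv)$.
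\end{proof}

For a non-scalar $2\times2$ matrix $A=(a_{ij})$, we set
\[ \pi(A)=[a_{11}-a_{22}:a_{12}:a_{21}]\in\PP^2(\C). \]
The \emph{weight} $w(q)$ of $q\in\PP^2(\C)$ is the number of non-scalar $A\in\Mat_2(\cA)$ with $\pi(A)=q$. Note that $w(q)\leq n^2$.

\begin{lemma}\label{lem:weights}
For $t\geq1$, there are $O(\min\{n^4/t,n^7/t^3\})$ points of weight at least $t$. In particular, $\fC_2(\cA)\lesssim n^{11/2}$.
\end{lemma}

\begin{proof}
The weights sum to at most $n^4$. This gives the first bound, and also the second when $t\ll n$. We may thus assume that $t/n$ is large, and we may ignore the point $[1:0:0]$.

Fix a direction $\bd$, and let $S=\{s\neq0:s\bd\in\cA^2\}$. Let $T$ be the set of $\tau$ with $w([\tau:\bd])\geq t$. We apply \eqref{eq:ST} to the points of $S\times\cA$ and the lines $y=\tau x+a$ with $(\tau,a)\in T\times\cA$. Since $|S|\leq n$, we obtain
\[ t|T|\ll(|S|n^2|T|)^{2/3}+n|T|, \]
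whence $|T|\ll|S|^2n^4/t^3$. The sum of $|S|^2$ over all directions is at most $n^3$, which proves the second bound.

Two non-scalar $2\times2$ matrices commute exactly when they have the same image under $\pi$. Hence $\fC_2(\cA)\leq2n^5+\sum_qw(q)^2\lesssim n^{11/2}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $Z$ be a finite, non-empty set of lines in $\PP^2(\C)$ avoiding $[1:0:0]$. For $i=1,2$, suppose that each line of $Z$ contains at least $k_i\geq2$ points of weight at least $w_i\geq1$, and put $W_i=k_iw_i$. Then
\[ W_1\lesssim n^{19/6}|Z|^{-1/3}\quad\text{and}\quad W_1(w_2W_2)^{1/2}\lesssim n^{11/2}|Z|^{-1/2}. \]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:smallZ}
W_1,W_2\lesssim n^3|Z|^{-1/4}\qquad\text{whenever } |Z|\ll n^2.
\end{equation}
The matrices mapping to a given line of $Z$ satisfy an equation $a_{11}+\alpha a_{12}=a_{22}+\beta a_{21}$, so $W_i\leq(E(1,\alpha)E(1,\beta))^{1/2}$. At the cost of a logarithmic factor, we may assume that $n^3/E(1,\alpha)\sim t$ and $n^3/E(1,\beta)\sim t'$ throughout $Z$. By Lemma \ref{lem:energy}, there are $O(t^2)$ values of $\alpha$ and $O(t'^2)$ values of $\beta$. Thus $|Z|\lesssim(tt')^2$, and \eqref{eq:smallZ} follows.

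Now let $P_i=\min\{n^4/w_i,n^7/w_i^3\}$. Lemma \ref{lem:weights} and \eqref{eq:ST} give $|Z|\ll P_i^2/k_i^3+P_i/k_i$. If $k_i^2\leq P_i$, then
\[ W_i^3|Z|\ll(P_iw_i)^{3/2}(P_iw_i^3)^{1/2}\leq n^{19/2}\quad\text{and}\quad(w_iW_i)^3|Z|\ll(P_iw_i^3)^2\leq n^{14}. \]
If $k_i^2>P_i$, then $|Z|\ll P_i/k_i\leq n^2$. In this case \eqref{eq:smallZ} applies, and also $w_i^2W_i|Z|\ll n^7$. The first claim follows in both cases, and so does the second when $k_2^2\leq P_2$. When $k_2^2>P_2$, we have
\[ W_1(w_2W_2)^{1/2}=W_1W_2^{1/4}(w_2^2W_2)^{1/4}\lesssim n^{11/2}|Z|^{-9/16}. \qedhere \]
\end{proof}

Finally, we need a weighted count of collinear triples.

\begin{lemma}\label{lem:triples}
Let $\mu\in\C$. Let each of $x_1,x_2,y_1,y_2,y_3$ range over its own set of at most $n$ complex numbers, and let $a,a'$ range over $\cA$. The number of choices for which $y_1\neq y_2$ and the points
\[ (x_1,y_1),\quad(x_2,y_2),\quad(a-\mu a',y_3) \]
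are collinear is $\lesssim n^4E(1,\mu)^{1/3}$.
\end{lemma}

\begin{proof}
Write $E=E(1,\mu)$. Fix a dyadic $t\leq n$, and let $P$ be the set of possible third points whose first coordinate has $\sim t$ representations as $a-\mu a'$. Then $t|P|\leq n^3$ and $t^2|P|\leq nE$. The first two points lie in a fixed grid with sides of size at most $2n$. For dyadic $k\geq2$, let $\cL$ be the set of lines on which $y$ is non-constant and which contain $\sim k$ points of this grid. By Lemma \ref{lem:rich}, we have $|\cL|\ll n^4/k^3$.

Let $J$ be the number of incidences between $P$ and $\cL$. It suffices to show that $tk^2J\ll n^4E^{1/3}$. Each line of $\cL$ contains at most $n$ points of $P$, and each point lies on $O(n^2/k)$ lines of $\cL$. Therefore
\[ J\ll n^5/k^3\quad\text{and}\quad J\ll|P|n^2/k. \]
We consider the three terms of \eqref{eq:ST} in turn. If $J\ll(|P||\cL|)^{2/3}$, then
\[ tk^2J\ll(t|P|\cdot t^2|P|)^{1/3}n^{8/3}\leq n^4E^{1/3}. \]
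If $J\ll|P|$, then $J\ll|P|^{1/3}(n^5/k^3)^{2/3}$, whence $tk^2J\ll(tnE)^{1/3}n^{10/3}\leq n^4E^{1/3}$. If $J\ll|\cL|$, then $J\ll(|\cL||P|n^2/k)^{1/2}$, whence $tk^2J\ll n^{7/2}E^{1/2}\leq n^4E^{1/3}$.
\end{proof}

\section{Independent pairs over arbitrary sets}\label{sec3}

In this section, we prove \eqref{eq:paucity}. Let $A=(a_{ij})$ and $B=(b_{ij})$ be commuting elements of $\Mat_3(\cA)$, and put $p_{ij}=(a_{ij},b_{ij})\in\cA^2$. The off-diagonal entries of $[A,B]$ give
\begin{equation}\label{eq:off}
(p_{ii}-p_{jj})\wedge p_{ij}+p_{ik}\wedge p_{kj}=0\qquad(\{i,j,k\}=\{1,2,3\}),
\end{equation}
and its diagonal entries allow us to define
\[ h=p_{12}\wedge p_{21}=p_{23}\wedge p_{32}=p_{31}\wedge p_{13}. \]
We also use the block decomposition
\[ A=\begin{pmatrix}A'&\bu\\ \ba^T&a_{33}\end{pmatrix},\qquad B=\begin{pmatrix}B'&\bv\\ \bb^T&b_{33}\end{pmatrix}, \]
in terms of which
\begin{equation}\label{eq:block}
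[A',B']=\bv\ba^T-\bu\bb^T,\qquad\ba\cdot\bv=\bb\cdot\bu,
\end{equation}
and
\begin{equation}\label{eq:corner}
a_{33}\bb^T-b_{33}\ba^T=\bb^TA'-\ba^TB'.
\end{equation}
At the cost of a constant factor, we are free to permute the indices, to transpose both matrices, and to interchange $A$ and $B$. None of these operations affects whether $h$ vanishes.

\begin{prop}\label{prop:nonzero}
The number of commuting pairs with $h\neq0$ is $\lesssim n^{159/16}$.
\end{prop}

\begin{proof}
All the off-diagonal $p_{ij}$ are non-zero, and $p_{12}$ is not parallel to $p_{21}$. Some two consecutive terms of the sequence $p_{12},p_{13},p_{23},p_{21}$ are therefore not parallel. These share a row or a column, so we may assume that $\ba\wedge\bb=p_{31}\wedge p_{32}\neq0$. By \eqref{eq:corner}, the other entries now determine $p_{33}$.

Suppose that $\bu=0$. Then $\ba\cdot\bv=0$, leaving $O(n^5)$ choices for $\ba,\bb,\bv$, which determine $h$. By \eqref{eq:ST}, there are $O(n^{8/3})$ solutions to $p_{12}\wedge p_{21}=h$, and then \eqref{eq:off} determines $p_{11}-p_{22}$. This case contributes $O(n^{29/3})$, as does the case $\bv=0$. We henceforth assume that $\bu,\bv\neq0$.

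\smallskip
\emph{Step 1: the symmetric matrix.} Define $G=(g_{ij})$ by $G\ba=\bu$ and $G\bb=\bv$. The second equation of \eqref{eq:block} says that $G$ is symmetric, and the first becomes
\[ [A',B']=(\ba\wedge\bb)\begin{pmatrix}g_{12}&-g_{11}\\ g_{22}&-g_{12}\end{pmatrix}. \]
In particular,
\begin{equation}\label{eq:form}
a_{12}b_{21}-a_{21}b_{12}=g_{12}(\ba\wedge\bb)=h\neq0.
\end{equation}
As $\tr(A'[A',B'])=\tr(B'[A',B'])=0$, both $\pi(A')$ and $\pi(B')$ lie on the line
\[ z(G)=\{[x_0:x_1:x_2]: g_{12}x_0+g_{22}x_1-g_{11}x_2=0\}. \]
This line avoids $[1:0:0]$, and it determines $G$ up to a scalar. Let
\[ \cE_1(G)=\{\bx\in\cA^2:G\bx\in\cA^2\setminus\{0\}\}. \]
Choose a line through the origin containing the most points of $\cE_1(G)$, and delete these points to form $\cE_2(G)$. Interchanging $A$ and $B$ if necessary, we have $\ba\in\cE_1(G)$ and $\bb\in\cE_2(G)$.

Fix dyadic numbers $w_i,k_i,e_i$ for $i=1,2$. It suffices to count the pairs for which
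\[ w(\pi(A'))\sim w_1,\qquad w(\pi(B'))\sim w_2,\qquad|\cE_i(G)|\sim e_i, \]
and $z(G)$ contains $\sim k_i$ points of weight $\sim w_i$. Let $\Omega$ be the set of such pairs, which we assume is non-empty. Let $\cG$ be the set of matrices $G$ arising from $\Omega$, and let $Z=z(\cG)$. Noting that $e_2\leq e_1$, we put
\[ W_i=k_iw_i,\qquad S_1=|\cG|e_1,\qquad S_2=|\cG|e_1e_2. \]

\smallskip
\emph{Step 2: the last row and column.} We claim that
\begin{equation}\label{eq:S}
S_1\ll n^{10/3}|Z|^{2/3}+n^2|Z|,\qquad S_2\ll n^{13/2},\qquad S_2\ll n^{31/8}S_1^{1/2}.
\end{equation}

A pair $(G,\bx)$ with $\bx\in\cE_1(G)$ is determined by $z(G)$, $\bx$ and $\by=G\bx$. Regard $Z$ as a set of points in the projective plane of symmetric matrices. For non-zero $\bx,\by\in\cA^2$, the condition $G\bx\wedge\by=0$ defines a line in this plane. Its coefficients are those of the binary form $(x_1s+x_2t)(y_2s-y_1t)$. By unique factorisation, each line arises from at most $2n^2$ of the at most $n^4$ pairs $(\bx,\by)$. Applying \eqref{eq:ST} to the $n^2$ lines which are richest in points of $Z$, we obtain
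\[ S_1\ll n^{10/3}|Z|^{2/3}+n^4+n^2|Z|. \]
The middle term is redundant if $|Z|\geq n$. If $|Z|<n$, we instead use $S_1\leq n^3|Z|$, which holds because $z(G)$ and $\bx$ determine the direction of $\by$. This proves the first bound.

For each $\bx\in\cE_1(G)$, at least $|\cE_2(G)|$ vectors $\bx'\in\cE_1(G)$ are not parallel to $\bx$. The quadruple $(\bx,\bx',G\bx,G\bx')$ determines $G$, and satisfies $\bx\cdot G\bx'=\bx'\cdot G\bx$. Lemma \ref{lem:energy} now gives the second bound.

If $e_1<8n$, then $S_2\ll(nS_1\cdot n^{13/2})^{1/2}$, which implies the third bound. Suppose that $e_1\geq8n$, and put $k=e_1/(4n)\geq2$. Since $g_{12}\neq0$, the lines
\[ \{(t,\;g_{11}x+g_{12}t,\;g_{12}x+g_{22}t):t\in\C\}\qquad(G\in\cG,\ x\in\cA\setminus\{0\}) \]
are distinct. Each $(x,t)\in\cE_1(G)$ with $x\neq0$ gives a point of $\cA^3$ on such a line. For each $G$, at least $e_1-n-nk\geq e_1/2$ of these incidences involve lines containing at least $k$ points of $\cA^3$. Lemma \ref{lem:rich}, summed dyadically, yields $S_1\ll n^6/k^3\ll n^9/e_1^3$. Hence $S_2\leq S_1e_1\ll n^3S_1^{2/3}$, and so
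\[ S_2\ll(n^3S_1^{2/3})^{3/4}(n^{13/2})^{1/4}=n^{31/8}S_1^{1/2}. \]

\smallskip
\emph{Step 3: counting pairs with a given $G$.} Fix $G\in\cG$. Let $\cX_i$ be the set of $(M,\bx)$, where $\bx\in\cE_i(G)$ and $M=(m_{rs})\in\Mat_2(\cA)$ is such that $\pi(M)$ is a point of $z(G)$ of weight $\sim w_i$. Thus $|\cX_i|\ll W_ie_i$. We send $(M,\bx)$ to the point
\[ [m_{12}:m_{21}:x_1:x_2]\in\PP(\C^2\oplus\C^2), \]
both of whose components are non-zero. This point determines $\pi(M)$, and together with $M$ it determines $\bx$. It therefore has $O(w_i)$ preimages in $\cX_i$.

Each pair in $\Omega$ giving rise to $G$ is determined by $(A',\ba)\in\cX_1$ and $(B',\bb)\in\cX_2$. By \eqref{eq:form}, the associated points $\xi,\eta$ are orthogonal under the non-degenerate alternating form
\[ \xi_1\eta_2-\xi_2\eta_1-g_{12}(\xi_3\eta_4-\xi_4\eta_3). \]
Call a line \emph{split} if it equals $\PP(L\oplus L')$ for one-dimensional subspaces $L,L'\subset\C^2$. A split line $\ell$ satisfies $\ell^\perp=\ell$. Since $h\neq0$, no split line contains both $\xi$ and $\eta$, and so no split line satisfies $\xi\in\ell\subset\eta^\perp$.

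If $\ell$ is not split, then neither is $\ell^\perp$, and the subspace underlying $\ell^\perp$ projects injectively to one of the two summands. Among the elements $(M,\bx)\in\cX_i$ mapping into $\ell^\perp$, it follows that either $M$ determines $\bx$, or $\bx$ determines $M$ up to adding a scalar matrix. There are therefore $O(W_i+ne_i)$ such elements.

For dyadic $t_i\ll w_i$, let $P_i$ be the set of points with $\sim t_i$ preimages in $\cX_i$, so that $t_i|P_i|\ll W_ie_i$. Choose $\{i,j\}=\{1,2\}$ with $|P_i|\geq|P_j|$. We apply Lemma \ref{lem:rudnev} to the points $P_i$, the planes $\eta^\perp$ with $\eta\in P_j$, and the finitely many split lines meeting $P_j$. By the above, we may take $k\ll(W_j+ne_j)/t_j$. We multiply the resulting bound by $t_1t_2$ and sum over $t_1,t_2$. This shows that the number of pairs in $\Omega$ giving rise to $G$ is
\begin{equation}\label{eq:fixedG}
\lesssim\sum_{\{i,j\}=\{1,2\}}W_ie_i\big((w_jW_je_j)^{1/2}+W_j+ne_j\big).
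\end{equation}

\smallskip
\emph{Step 4: summing over $G$.} We claim that
\begin{equation}\label{eq:total}
|\Omega|\lesssim\frac{n^{11/2}(S_1S_2)^{1/2}}{|Z|^{1/2}}+\frac{n^{19/3}S_1}{|Z|^{2/3}}+\frac{n^{25/6}S_2}{|Z|^{1/3}}+n^3S_2.
\end{equation}
If $k_1,k_2\geq2$, this follows from \eqref{eq:fixedG} and Lemma \ref{lem:blocks}, since $|\cG|e_ie_j^{1/2}\leq(S_1S_2)^{1/2}$.

Suppose instead that $k_1=1$. There are $O(S_2)$ choices for $(G,\ba,\bb)$, and these determine both $\pi(A')$ and the non-zero matrix $[A',B']$. Each of the $O(W_2)$ choices for $B'$ then leaves at most $n$ choices for $A'$, so $|\Omega|\ll nW_2S_2$. If $k_2=1$ then $W_2\leq n^2$. Otherwise, Lemma \ref{lem:blocks}, with both pairs of parameters equal to $(k_2,w_2)$, gives $W_2\lesssim n^{19/6}|Z|^{-1/3}$. The case $k_2=1$ is symmetric, and so \eqref{eq:total} always holds.

If $|Z|\leq n^4$, then \eqref{eq:S} gives $S_1\ll n^{10/3}|Z|^{2/3}$ and $S_2\ll\min\{n^{133/24}|Z|^{1/3},n^{13/2}\}$. The four terms in \eqref{eq:total} are then
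\[ O(n^{159/16}),\quad O(n^{29/3}),\quad O(n^{233/24}),\quad O(n^{19/2}). \]
If $|Z|>n^4$, then $S_1\ll n^2|Z|$ and $S_1\leq S_2\ll n^{13/2}$. In particular, $S_1\ll(n^2|Z|)^{2/3}n^{13/6}$. The four terms are now
\[ O(n^{39/4}),\quad O(n^{59/6}),\quad O(n^{28/3}),\quad O(n^{19/2}). \]
The largest of these exponents is $159/16$.
\end{proof}

\begin{prop}\label{prop:zero}
The number of independent pairs with $h=0$ is $\lesssim n^{59/6}$.
\end{prop}

\begin{proof}
Call a pair \emph{triangular} if both off-diagonal $p_{ij}$ in some row or column vanish. To count these pairs, we may assume that $\bu=\bv=0$, so that $[A',B']=0$. According as $\ba,\bb$ span a space of dimension $2$, $1$ or $0$, they can be chosen in $O(n^4)$, $O(n^3)$ or $O(1)$ ways. Then \eqref{eq:corner} leaves at most $1$, $n$ or $n^2$ choices for $p_{33}$. By Lemma \ref{lem:weights}, the number of triangular pairs is $\ll n^4\fC_2(\cA)\lesssim n^{19/2}$.

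Now consider an independent, non-triangular pair with $h=0$. The off-diagonal $p_{ij}$ span $\C^2$. Indeed, otherwise some linear combination of $A$ and $B$ would be diagonal and non-scalar. One of its diagonal entries would differ from the other two, and commuting with it would force the pair to be triangular.

Since $h=0$, we may write $p_{ij}=t_{ij}\bd_k$ whenever $\{i,j,k\}=\{1,2,3\}$, for some non-zero vectors $\bd_k$. After permuting the indices, we have $\bd_1\wedge\bd_2\neq0$, and neither $(t_{13},t_{31})$ nor $(t_{23},t_{32})$ vanishes. With $\gamma=((p_{11}-p_{22})\wedge\bd_3)/(\bd_1\wedge\bd_2)$, equation \eqref{eq:off} gives
\[ \gamma t_{12}=t_{13}t_{32}\quad\text{and}\quad\gamma t_{21}=t_{23}t_{31}. \]
Suppose that $t_{13}=0$ or $t_{32}=0$. As the pair is not triangular, we then have $t_{23}t_{31}\neq0$. Hence $\gamma\neq0$ and $t_{12}=0$, so the first row or the second column makes the pair triangular after all. Thus $t_{13}t_{32}\neq0$, and similarly $t_{23}t_{31}\neq0$. We conclude that
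\begin{equation}\label{eq:cycle}
t_{12}t_{23}t_{31}=t_{21}t_{32}t_{13}\neq0.
\end{equation}

Suppose that $A$ and $B$ each have a vanishing off-diagonal entry. Then two of the $\bd_k$ lie on the coordinate axes. There are $O(n^3)$ choices for the two $p_{ij}$ in the remaining direction, and, by \eqref{eq:cycle}, $O(n^3)$ choices for the other four. By \eqref{eq:off}, there are $O(n^3)$ choices for the diagonal entries. This case contributes $O(n^9)$.

We may therefore assume that $A$ has no vanishing off-diagonal entry. We take $\bd_k=(1,\lambda_k)$ and $t_{ij}=a_{ij}$, where $\lambda_1\neq\lambda_2$. By \eqref{eq:cycle}, the quantity $c_k=a_{ik}a_{kj}/a_{ij}$ is symmetric in $i$ and $j$. Equation \eqref{eq:off} becomes
\begin{equation}\label{eq:diag}
b_{ii}-b_{jj}=\lambda_k(a_{ii}-a_{jj})+c_k(\lambda_i-\lambda_j).
\end{equation}
Summing over the cyclic permutations $(i,j,k)$ of $(1,2,3)$ gives $\sum(a_{kk}-c_k)(\lambda_i-\lambda_j)=0$. In other words, the three points $(a_{kk}-c_k,\lambda_k)$ are collinear.

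Fix $a_{12},a_{21},a_{31},a_{32}$. This determines $c_1$ and $c_2$, while $c_3=\mu a_{13}$ with $\mu=a_{32}/a_{12}$. Moreover,
\[ \lambda_1\in a_{32}^{-1}\cA,\qquad\lambda_2\in a_{31}^{-1}\cA,\qquad\lambda_3\in a_{12}^{-1}\cA. \]
By Lemma \ref{lem:triples}, there are $\lesssim n^4E(a_{12},a_{32})^{1/3}$ choices for $a_{11},a_{22},a_{33},a_{13},\lambda_1,\lambda_2,\lambda_3$. These determine $A$ by \eqref{eq:cycle}, and leave at most $n$ choices for $B$ by \eqref{eq:diag}. By H\"older's inequality and \eqref{eq:energy}, the total is
\[ \lesssim n^7\sum_{\bx\in\cA^2\setminus\{0\}}E(\bx)^{1/3}\ll n^7\cdot n^{4/3}\cdot n^{3/2}=n^{59/6}. \qedhere \]
\end{proof}

Propositions \ref{prop:nonzero} and \ref{prop:zero} together prove \eqref{eq:paucity}.

\section{Dependent pairs}\label{sec4}

Let $\Lambda$ be the set of quotients of non-zero elements of $\cA$, and put
\[ r(\lambda,\mu)=|\{a\in\cA:\lambda a+\mu\in\cA\}|. \]
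There are $2n^{10}-n^2$ pairs in which one matrix is scalar. Every other dependent pair satisfies $B=\lambda A+\mu I$ for a unique $(\lambda,\mu)$ with $\lambda\neq0$, and $\lambda\in\Lambda$ unless both matrices are diagonal. Hence
\begin{equation}\label{eq:dep}
\fD_3(\cA)=2n^{10}+\sum_{\lambda\in\Lambda}r(\lambda,0)^6\sum_{\mu\in\C}r(\lambda,\mu)^3+O(n^6).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
It remains to bound the sum in \eqref{eq:dep}. For dyadic $L$, let $\Lambda_L$ be the set of $\lambda\in\Lambda$ with $n/r(\lambda,0)\sim L$. We claim that $|\Lambda_L|\ll{\rm K}^4L^3$. This is clear if $L>n/4$, since $|\Lambda|\leq n^2$. Otherwise, we argue as in Elekes--Ruzsa \cite{ER2003}. Fix $a_0\in\cA$. The $n|\Lambda_L|$ lines with slope in $\Lambda_L$ which meet $\{a_0\}\times\cA$ each contain at least $n/(2L)$ points of $(\cA+\cA)^2$. The claim now follows from Lemma \ref{lem:rich}.

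Put $k=\max\{2,n|\Lambda_L|^{-1/2}\}$, and consider $\sum_{\lambda\in\Lambda_L}\sum_\mu r(\lambda,\mu)^3$. The terms with $r(\lambda,\mu)<k$ contribute at most $k^2n^2|\Lambda_L|\ll n^4$. By Lemma \ref{lem:rich}, each of the $O(\log(2|\Lambda_L|))$ dyadic ranges between $k$ and $n$ contributes $O(n^4)$. Thus
\[ \fD_3(\cA)\ll n^{10}\sum_LL^{-6}\log(2{\rm K}L)\ll n^{10}\log(2{\rm K}). \qedhere \]
\end{proof}

For the lower bound, we draw the diagonal entries from an additively structured set and the other entries from a multiplicatively structured one.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $Q$ be the largest integer with $Q^Q\leq n/2$, so that $\log Q\asymp\log\log n$. Let $q>Q$ be prime. We choose $J$ so that the set
\[ \Gamma=\Big\{q^j\prod_{p\leq Q}p^{e_p}:0\leq j<J,\ 0\leq e_p<Q\Big\}, \]
where $p$ runs over primes, has between $n/4$ and $n/2$ elements. Let $\cA$ be any set of $n$ positive integers containing $\Gamma\cup\{1,\dots,\lfloor n/2\rfloor\}$.

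Let $1\leq u<v\leq Q$ be coprime. Since $uv$ has at most $2\log_2Q$ prime factors, counted with multiplicity, the proportion of $a\in\Gamma$ with $ua/v\notin\Gamma$ is at most $(2\log_2Q)/Q$. Hence $r(u/v,0)\gg n$. There are also $\gg n^4/v^2$ ways to choose diagonal entries of the form
\[ a_{ii}=a+vt_i,\qquad b_{ii}=b+ut_i, \]
with integers $1\leq a,b\leq n/4$, $t_1=0$ and $0\leq t_2,t_3\leq n/(4v)$. We obtain $\gg n^{10}/v^2$ pairs for which $B-(u/v)A$ is scalar and $A$ is not. Therefore
\[ \fC_3(\cA)\gg n^{10}\sum_{2\leq v\leq Q}\frac{\phi(v)}{v^2}\gg n^{10}\log Q. \qedhere \]
\end{proof}

We next refine the count of dependent integer pairs, whose leading term was found in \cite{LSZ2026}.

\begin{lemma}\label{lem:depint}
The formula \eqref{eq:twoterm} holds with $\fD_3(N)$ in place of $\fC_3(N)$.
\end{lemma}

\begin{proof}
Modulo scalar matrices, a dependent pair of non-scalar integer matrices has the form $(ux,\pm vx)$. Here the sign, the coprime positive integers $u,v$, and the non-zero class $x\in\Mat_3(\Z)/\Z I$ are unique. For $j\geq1$, there are $6j$ classes in $\Z^3/\Z(1,1,1)$ whose largest and smallest coordinates differ by $j$. Each has $\max\{X-j,0\}$ representatives in $[-N,N]^3$. Writing $m=\max\{u,v\}$, we deduce that
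\begin{equation}\label{eq:exact}
\fD_3(N)=2X^{10}-X^2+2\sum_{\substack{1\leq u,v<X\\ \gcd(u,v)=1}}\Big((2\lfloor N/m\rfloor+1)^6D(u,v)-X^2\Big),
\end{equation}
where
\[ D(u,v)=X^2+\sum_{0\leq j\leq X/m}6j(X-uj)(X-vj). \]
As a function of a real variable $j$, the last summand vanishes at $0$ and $X/m$, and its derivative has total variation $O(X^2)$ between them. Comparing the sum with an integral gives
\[ D(u,v)=\frac{X^4}{m^2}\Big(1-\frac{\min\{u,v\}}{2m}\Big)+O(X^2). \]
For $m\geq2$ there are $2\phi(m)$ pairs $(u,v)$, and the mean of $\min\{u,v\}$ over them is $m/2$. Grouping $2X^{10}$ with the term $m=1$, we obtain
\[ \fD_3(N)=3X^4\sum_{m<X}\frac{\phi(m)}{m^2}(2\lfloor N/m\rfloor+1)^6+O(X^8). \]
The lemma follows on substituting $2\lfloor N/m\rfloor+1=X/m-2\psi(X/(2m))$, expanding, and completing the sums.
\end{proof}

\section{Independent pairs over the integers}\label{sec5}

In view of Lemma \ref{lem:depint}, it remains to prove \eqref{eq:indep}. For a ring $R$, write $V(R)=\Mat_3(R)/RI$, and let $\overline A$ denote the class of $A$. We give $V(\R)$ the Euclidean norm of the trace-zero representative. For a field $F\subset\C$, let $U(F)$ be the set of linearly independent pairs $(x,y)\in V(F)^2$ whose representatives commute.

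Let $S$ and $T$ be $3\times3$ matrices. Up to sign, the twenty maximal minors of the $6\times3$ matrix $\binom ST$ are the coordinates of
\begin{equation}\label{eq:plucker}
(s,A,B,t)=(\det S,\ T\adj S,\ S\adj T,\ \det T).
\end{equation}
These vectors form the affine cone $\cC$ over the Grassmannian $\Gr=\Gr(3,6)$, and they satisfy
\begin{equation}\label{eq:relations}
AB=BA=stI,\qquad\adj A=sB,\qquad\adj B=tA.
\end{equation}
Let $\cC^*$ be the open subset of $\cC$ on which $\overline A,\overline B$ are linearly independent.

Let $U_\Z=U(\Q)\cap V(\Z)^2$. To $(x,y)\in U_\Z$ we attach the lattice
\[ L(x,y)=(\R x+\R y)\cap V(\Z). \]
The \emph{index} of the pair is that of $\Z x+\Z y$ in $L(x,y)$. A prime $p$ divides the index exactly when $x,y$ are linearly dependent modulo $p$.

The normalisation in the next proof is the one used by Delone--Faddeev \cite{DF1964} for cubic rings. The parametrisation is closely related to Bhargava's description \cite{Bh2004} of their ideal classes by pairs of $3\times3$ matrices.

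\begin{lemma}\label{lem:param}
For every field $F\subset\C$, the map $(s,A,B,t)\mapsto(\overline A,\overline B)$ is a bijection from $\cC^*(F)$ to $U(F)$. It is a homeomorphism when $F=\R$. A pair in $U_\Z$ of index $1$ corresponds to a primitive integer vector, for which $S$ and $T$ may be taken to be integer matrices.
\end{lemma}

\begin{proof}
Let $A_0,B_0$ represent a point of $U(\C)$. By Schur's theorem \cite{Sc1905}, a commutative subalgebra of $\Mat_3(\C)$ has dimension at most $3$. The span of $I,A_0,B_0$ is therefore an algebra, and we may write
\begin{equation}\label{eq:product}
A_0B_0=\gamma I+\alpha A_0+\beta B_0.
\end{equation}
Then $A=A_0-\beta I$ and $B=B_0-\alpha I$ are the unique representatives whose product is scalar. The matrices $\adj A$ and $\adj B$ lie in the same algebra. In the basis $I,A,B$, let $s$ be the coefficient of $B$ in $\adj A$, and let $t$ be the coefficient of $A$ in $\adj B$. This defines a morphism over $\Q$ from $U$ to affine $20$-space. By \eqref{eq:relations}, it is the required inverse, provided that its image lies in $\cC$.

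Suppose that $\det A\neq0$. Then $B=cA^{-1}$ for some $c\neq0$. Choose $S$ with $\det S=c^{-1}\det A$, and put $T=AS/\det S$. Then $T\adj S=A$ and $S\adj T=B$, so $(s,A,B,t)\in\cC$ by \eqref{eq:relations}. The condition $\det A\neq0$ is Zariski open, and it holds when $A=\mathrm{diag}(1,2,3)$ and $B=A^{-1}$. As $U$ is irreducible \cite{MT1955} and $\cC$ is closed, the whole image lies in $\cC$.

If the index is $1$ and $A_0,B_0$ are integral, then $I,A_0,B_0$ generate all the integer matrices in their span. Hence $\alpha,\beta,s,t\in\Z$. The vector $(s,A,B,t)$ is primitive because $\overline A$ is. It is therefore the Pl\"ucker vector of a basis of a primitive sublattice of $\Z^6$.
\end{proof}

Pairs of bounded size can correspond to very long vectors in $\cC^*$. The next lemma shows that this is rare.

\begin{lemma}\label{lem:tail}
Let $X\geq2$ and $\eps>0$. The number of $(x,y)\in U_\Z$ with $|x|,|y|\leq X$ and $\det L(x,y)\leq\eps^2X^2$ is $O(\eps X^6+X^5(\log X)^2)$.
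\end{lemma}

\begin{proof}
Let $R_1\leq R_2$ be dyadic. We first count the lattices $L=L(x,y)$ whose $i$th successive minimum lies in $(R_i/2,R_i]$ for $i=1,2$. Each has determinant $\asymp R_1R_2$, and has $\gg R_2/R_1$ bases whose vectors have lengths $\asymp R_1$ and $\asymp R_2$. We count these bases.

Let $A_0,B_0$ be the trace-zero representatives of such a basis. The angle between them is bounded away from $0$ and $\pi$, so \eqref{eq:product} forces $\alpha\ll R_2$ and $\beta\ll R_1$. By Lemma \ref{lem:param} and \eqref{eq:relations}, the basis corresponds to an integer vector \eqref{eq:plucker} with
\[ |A|\asymp R_1,\qquad|B|\asymp R_2,\qquad|s|\ll R_1^2/R_2\leq R_1. \]

Suppose that $s\neq0$, so that $s$ and $A$ determine $B$. The rows of $A$ lie in the row lattice of $\adj S$. This lattice has determinant $s^2$ and contains $s\Z^3$, so it has $O(|s|)$ points in any cube of side $|s|$. It depends only on the column lattice $S\Z^3$, which has index $|s|$ in $\Z^3$. Once that is fixed, there are $O(R_1^3/s^2)$ choices for the longest row of $A$. As $|\adj A|\ll|s|R_2$, each other row lies within $O(|s|R_2/R_1)$ of the line spanned by the longest one. Covering this tube by cubes, we find $O(R_2^2/R_1)$ choices for each. By Hermite normal form, $\Z^3$ has $\sum_{abc\leq Y}bc^2\ll Y^3$ sublattices of index at most $Y$. The number of bases with $s\neq0$ is therefore
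\[ \ll\sum_{S\Z^3}\frac{R_1R_2^4}{s^2}\ll R_1R_2^4\cdot\frac{R_1^2}{R_2}=R_1^3R_2^3. \]

If $s=0$, then $\adj A=0$ and $AB=BA=0$. Thus $A=\bu\bv^T$ for primitive $\bu,\bv\in\Z^3$ with $|\bu||\bv|\asymp R_1$, and there are $O(R_1^3\log(2R_1))$ such pairs of vectors. The matrix $B$ lies in $\bv^\perp\otimes\bu^\perp$, where the orthogonal complements are taken in $\Z^3$. This lattice has rank $4$ and determinant $|\bu|^2|\bv|^2$, and its successive minima are $O(R_1)$. It therefore contains $O(R_2^4/R_1^2)$ possible matrices $B$.

Dividing by $R_2/R_1$, we conclude that there are
\[ O\big(R_1^4R_2^2+R_1^2R_2^3\log(2R_1)\big) \]
lattices $L$. Those relevant to the lemma have $R_1\ll\eps X$ and $R_2\leq2X$, and each contains $O(X^2/(R_1R_2))$ vectors of length at most $X$. The number of pairs is thus
\[ \ll X^4\sum_{R_1\ll\eps X}\ \sum_{R_1\leq R_2\leq2X}\big(R_1^2+R_2\log X\big). \]
The inner sum has $O(X/R_1)$ terms, and the lemma follows.
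\end{proof}

We now recall the distribution of rational points on $\Gr$. The height of such a point is the Euclidean norm of its primitive Pl\"ucker vector. Schmidt \cite{Sc1968} proved that the number of points of height at most $X$ is $(c+o(1))X^6$, for some $c>0$. By Peyre \cite[Corollaire~6.2.17]{Pe1995}, these points equidistribute in $\Gr(\R)\times\prod_p\Gr(\Q_p)$. The limiting measure is the product of the probability measures invariant under $\mathrm O_6(\R)$ and under the groups $\mathrm{GL}_6(\Z_p)$.

Let $\sigma_p$ be the proportion of points of $\Gr(\mathbb F_p)$ whose Pl\"ucker vectors lie in $\cC^*(\mathbb F_p)$. We pass to the cone, and identify $\cC^*(\R)$ with $U(\R)$. The results just quoted provide a Radon measure $\nu_0$ on $U(\R)$, of full support and homogeneous of degree $6$ under dilations, with the following property. If $\mathcal P$ is a finite set of primes, and $f$ is continuous and compactly supported on $U(\R)$, then
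\begin{equation}\label{eq:equi}
\lim_{X\to\infty}X^{-6}\sum_vf(v/X)=\prod_{p\in\mathcal P}\sigma_p\int f\,d\nu_0.
\end{equation}
Here $v$ runs over the primitive integer vectors in $\cC^*(\R)$ which reduce into $\cC^*(\mathbb F_p)$ for every $p\in\mathcal P$.

\begin{proof}[Proof of Theorem \ref{thm:integers}]
Fix $f$ as above. A pair in $U_\Z$ of size $O(X)$ and index greater than $P$ has $\det L(x,y)\ll X^2/P$. By Lemma \ref{lem:tail}, the number of such pairs is
\begin{equation}\label{eq:largeindex}
O(P^{-1/2}X^6)+o(X^6).
\end{equation}
This includes the pairs whose index has a prime factor greater than $P$. Apply \eqref{eq:equi} with the primes up to $P$, and let $P\to\infty$. We find that the sum of $X^{-6}f(x/X,y/X)$ over pairs of index $1$ tends to $\sigma\int f\,d\nu_0$, where $\sigma=\prod_p\sigma_p$.

Each $\sigma_p$ is positive, because $\mathrm{diag}(1,0,0)$ and $\mathrm{diag}(0,1,0)$ give a pair of index $1$. Applying \eqref{eq:equi} and \eqref{eq:largeindex} with one fixed non-zero $f\geq0$, and with finite sets of primes greater than $P$, shows that $\prod_{p>P}\sigma_p\geq1-O(P^{-1/2})$. Hence $\sigma>0$.

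Let $g$ run over representatives of the non-singular matrices in $\Mat_2(\Z)$ modulo left multiplication by $\mathrm{GL}_2(\Z)$. Every element of $U_\Z$ is uniquely of the form $vg$, where the pair $v$ has index $1$, and its index is $|\det g|$. We apply the preceding limit to the function $v\mapsto f(vg)$ for the finitely many $g$ with $|\det g|\leq P$, and use \eqref{eq:largeindex} for the rest. This gives
\begin{equation}\label{eq:allpairs}
\lim_{X\to\infty}X^{-6}\sum_{v\in U_\Z}f(v/X)=\sigma\sum_g\int f(vg)\,d\nu_0(v)=:\int f\,d\nu.
\end{equation}
The Radon measure $\nu$ again has full support and is homogeneous.

Now let $X=2N+1$. For $x\in V(\R)$, define
\[ \omega(x)=\max\Big\{0,\,1-\max_{i,j}(x_{ii}-x_{jj})\Big\} \]
if $|x_{ij}|\leq1/2$ for all $i\neq j$, and $\omega(x)=0$ otherwise. A class $x\in V(\Z)$ has exactly $X\omega(x/X)$ integer representatives with entries in $[-N,N]$. Therefore
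\[ \fI_3(N)=X^2\sum_{(x,y)\in U_\Z}\omega(x/X)\omega(y/X). \]
The function $\omega(x)\omega(y)$ is bounded and has bounded support. Its discontinuities lie on finitely many affine hyperplanes missing the origin. These are $\nu$-null, since $\nu$ is homogeneous and each hyperplane has uncountably many disjoint dilates.

Multiply $\omega(x)\omega(y)$ by a continuous cutoff which vanishes when $x,y$ span a parallelogram of area at most $\eps^2$, and equals $1$ when this area is at least $2\eps^2$. The product has compact support in $U(\R)$ and is continuous $\nu$-almost everywhere, so \eqref{eq:allpairs} applies to it. By Lemma \ref{lem:tail}, the cutoff changes the sum by $O(\eps X^6)+o(X^6)$. Letting $\eps\to0$, we obtain \eqref{eq:indep} with the finite constant
\[ \kappa=2^8\int_{U(\R)}\omega(x)\omega(y)\,d\nu(x,y). \]
This is positive because $\nu$ has full support. Finally, \eqref{eq:twoterm} follows from \eqref{eq:indep} and Lemma \ref{lem:depint}.
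\end{proof}

\section{Further remarks}\label{sec6}

Theorems \ref{thm:sets} and \ref{thm:lower} show that, for large $n$,
\[ n^{10}\log\log n\ll\max_{|\cA|=n}\fC_3(\cA)\ll n^{10}\log n. \]
We have not been able to close this gap. By \eqref{eq:paucity}, the question concerns only the sum in \eqref{eq:dep}. It asks for the number of dyadic scales at which a Cartesian product can have nearly the maximal number of rich lines, if the slopes are required to be popular quotients of a set of the same size.

We do not expect the saving $1/16$ in \eqref{eq:paucity} to be optimal, though Theorem \ref{thm:integers} shows that it cannot exceed $2$. Both the reduction to point--plane incidences and the parametrisation in Lemma \ref{lem:param} are particular to $3\times3$ matrices, and we make no claim for $d\geq4$.

\end{document}
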